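# A short proof of the spectrum theorem for group-based complete Latin squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ollis and Tripp proved that a group-based complete Latin square of order $n$ exists if and only if $n=1$, $n$ is even, or some group of order $n$ is non-abelian. We give a short elementary proof. One construction, made from a zigzag and two geometric progressions in a finite field, covers all the odd orders. It shows that every non-abelian semidirect product $\mathbb Z_N\ltimes\mathbb Z_p^d$ of odd order is sequenceable.

## 1. Introduction

A Latin square is *row-complete* if every ordered pair of distinct symbols occurs exactly once in horizontally adjacent cells. It is *complete* if both it and its transpose are row-complete. It is *group-based* if it has the form $(g_ih_j)$, where $g_1,\dots,g_n$ and $h_1,\dots,h_n$ are orderings of a group.

**Theorem 1** (Ollis and Tripp [13]). *For a positive integer $n$, the following are equivalent.*

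*(i) There is a group-based complete Latin square of order $n$.*

*(ii) $n=1$, or $n$ is even, or there is a non-abelian group of order $n$.*

*(iii) $n=1$, or $n$ is even, or $p^3\mid n$ for some prime $p$, or $n$ has a prime-power divisor $p^k>1$ and a prime divisor $q$ with $p^k\equiv1\pmod q$.*

The *steps* of a list $h_1,\dots,h_r$ of group elements are the quotients $h_j^{-1}h_{j+1}$. A *directed terrace* is an ordering of a finite group whose steps are the non-identity elements, once each. A group with a directed terrace is *sequenceable*. The difficulty in Theorem 1 is to find a sequenceable group of each admissible odd order.

### Previous work

The even case goes back to Walecki's zigzag and to Williams [16]. Gordon [7] showed that a group gives a complete Latin square exactly when it is sequenceable, and he determined the sequenceable abelian groups. Keedwell [9], Wang [15] and Ollis [11] treated various families of odd orders, and Ollis and Tripp [13] then treated all of them. Müyesser and Pokrovskiy [10] have since shown by probabilistic methods that every sufficiently large non-abelian group is sequenceable. This gives Theorem 1 for large $n$ only. See [12] for a survey.

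To my knowledge, [13] contains the only previous proof of the whole of Theorem 1. It treats three families of groups $\mathbb Z_q\ltimes A$ separately, with $q$ prime and $A$ abelian, and it relies on the following:

- the existence of a primitive root $\lambda$ modulo $q$ such that $\lambda/(\lambda-1)$ is also primitive [3, 15];
- graceful permutations with an arbitrarily prescribed first term [5, 8];
- the inductive construction of #-harmonious sequences [2];
- $R^*$-terraces and their product construction [6];
- the "gadget" of Alspach, Kreher and Pastine [1], to handle a factor $\mathbb Z_9$.

### What is new

We prove Theorem 1 without any of these five ingredients. The three families are replaced by one, for which we write down a directed terrace directly.

**Theorem 2.** *Let $p$ be an odd prime, let $d\ge1$, and let $N$ be odd. Every non-abelian semidirect product $\mathbb Z_N\ltimes\mathbb Z_p^d$, with $\mathbb Z_p^d$ normal, is sequenceable.*

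The layout of our terrace follows the template of [13], which descends from [9, 11, 15]. It consists of repeated passes through the non-trivial cosets of a normal subgroup, one exceptional pass, and a traversal of the subgroup itself. Two changes produce the simplification.

1. We put the arbitrary part of $n$ into the cyclic quotient instead of the normal subgroup. The normal subgroup is then the additive group of a field, so geometric progressions supply all the orderings we need in it.
2. We take the exceptional pass to be the ordinary pass run backwards. One zigzag then serves for both, so no special primitive root is needed and the quotient can have any odd order.

The proof of Theorem 2 uses only linear algebra and the existence of finite fields and their primitive elements. The deduction of Theorem 1 is classical, and we include it in full. The family in Theorem 2 neither contains nor is contained in the families of [13]. We recover every order, but we do not reprove the sequenceability of every group treated there.

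## 2. Proof of Theorem 2

Let $V=\mathbb F_p^d$ and $m=p^d$. A group as in Theorem 2 can be written as the set $G=\mathbb Z_N\times V$ with product
$$(x,u)(y,v)=(x+y,\;u+T^{-x}v),$$
where $T\in\mathrm{GL}(V)$, $T^N=I$ and $T\ne I$. Since $T$ has odd order greater than $1$, we have $N\ge3$. We also have $m\ge7$, because $\mathbb F_3^\times$ and $\mathbb F_5^\times$ contain no element of such an order. The step from $(x,u)$ to $(y,v)$ is
$$(x,u)^{-1}(y,v)=\bigl(y-x,\;T^x(v-u)\bigr).\tag{1}$$

### The zigzag

The following ordering is, up to doubling and reversal, the rotational terrace that Friedlander, Gordon and Miller [6] obtain from Walecki's zigzag.

**Lemma 3.** *The nonzero elements of $\mathbb Z_N$ have an ordering $s_1,\dots,s_{N-1}$, with $s_1=1$ and $s_{N-1}=2$, whose differences $s_{j+1}-s_j$ are the elements of $\mathbb Z_N\setminus\{0,-1\}$, once each.*

*Proof.* Let $N=2k+1$. Write down the $k$ integers $1,-2,3,\dots,(-1)^{k-1}k$, and then the same list backwards with $1$ added to each term:
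$$1,\,-2,\,3,\,-4,\ \dots,\ -3,\,4,\,-1,\,2.$$
The terms form the $k$ pairs $\{1,2\},\{-2,-1\},\{3,4\},\{-4,-3\},\dots$, which together with $0$ fill an interval of $N$ consecutive integers. So this is an ordering of the nonzero residues.

The differences within the first half are $-3,5,-7,\dots,\pm(2k-1)$. Those within the second half are their negatives, and the middle difference is $1$. Thus each of $\pm1,\pm3,\dots,\pm(N-2)$ occurs once, except for $-1$. These odd integers represent the nonzero residues modulo $N$, once each. ∎

### The parameters

Joining the pieces of the terrace will require just one equation, which we solve now.

**Lemma 4.** *There are an $\mathbb F_p$-linear identification of $V$ with the field $\mathbb F_m$, a primitive element $\gamma$, and distinct nonzero $a,b\in V$ such that*
$$T^2a=(1-\gamma^{-1})\,e,\qquad\text{where } e=b+T(a-b).\tag{2}$$

*Proof.* Suppose first that $T$ is not an $\mathbb F_p$-multiple of $I$. Choose $a$ such that $a$ and $Ta$ are linearly independent, and put $b=Ta$. Then $Ta$ and $T^2a$ are independent. As $p$ is odd, so are $e=2Ta-T^2a$ and $T^2a$. Let $\gamma$ be any primitive element of $\mathbb F_m$. Since $d\ge2$, we have $\gamma\notin\mathbb F_p$, so $1$ and $1-\gamma^{-1}$ are independent over $\mathbb F_p$. Identify $V$ with $\mathbb F_m$ by a linear isomorphism sending $e$ to $1$ and $T^2a$ to $1-\gamma^{-1}$. Then (2) holds.

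Now suppose that $T=tI$, and use any linear identification. Choose a primitive element $\gamma$ such that $\mu=1-\gamma^{-1}$ is neither $t$ nor $t^2$. For $m>7$ this is possible because there are $\varphi(m-1)>2$ primitive elements. For $m=7$ we have $\{t,t^2\}=\{2,4\}$, and $\gamma=5$ gives $\mu=5$. Put
$$a=\mu(1-t),\qquad b=t(t-\mu).$$
Then $a$, $b$ and $b-a=t^2-\mu$ are nonzero. Also $e=t^2(1-t)$, so $\mu e=t^2a$, which is (2). ∎

Fix these choices. We do not need $T$ to be linear over $\mathbb F_m$. Note that $e\neq0$ by (2). Put
$$z=T(b-a),\qquad\text{so that}\quad z+e=b.$$
Since $\gamma\ne\gamma^{-1}$, we can choose a primitive element $\omega\in\{\gamma,\gamma^{-1}\}$ with $\omega b\ne a$.

### The terrace

List the single element $(0,z)$, followed by the blocks $A,B_0,B_1,\dots,B_{m-2},C$, where
$$
\begin{aligned}
A&:\quad (s_1,0),\ (s_2,0),\ \dots,\ (s_{N-1},0);\\[2pt]
B_i&:\quad (s_{N-1},\omega^ia),\ (s_{N-2},\omega^{i+1}b),\ \dots,\ (s_2,\omega^ia),\ (s_1,\omega^{i+1}b);\\[2pt]
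C&:\quad (0,z+e),\ (0,z+\gamma e),\ \dots,\ (0,z+\gamma^{m-2}e).
\end{aligned}
$$
In $B_i$ the second coordinate alternates between $\omega^ia$ and $\omega^{i+1}b$. The length $N-1$ is even, so $B_i$ begins at $(2,\omega^ia)$ and ends at $(1,\omega^{i+1}b)$.

**Every element occurs once.** The block $A$ lists the elements $(x,0)$ with $x\ne0$. The blocks $B_i$ together list the elements $(x,v)$ with $x\neq0$ and $v\ne0$, because $\omega$ is primitive and $a,b\neq0$. The initial element and $C$ list the elements $(0,v)$, because $\gamma$ is primitive and $e\ne0$.

**Every non-identity step occurs once.** We use (1) and the fact that each power of $T$ permutes $V\setminus\{0\}$.

1. By Lemma 3, the steps inside $A$ are the elements $(x,0)$ with $x\notin\{0,-1\}$.

2. The steps inside the blocks $B_i$ are
$$\Bigl(s_j-s_{j+1},\ (-1)^jT^{s_{j+1}}\bigl(\omega^i(a-\omega b)\bigr)\Bigr),\qquad 1\le j\le N-2,\quad 0\le i\le m-2.$$
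For fixed $j$, the second coordinate runs through $V\setminus\{0\}$. By Lemma 3, these steps are the elements $(x,v)$ with $x\notin\{0,1\}$ and $v\ne0$.

3. The step from the end of $B_{i-1}$ to the start of $B_i$ is
$$\bigl(1,\ T(\omega^i(a-b))\bigr),\qquad 1\le i\le m-2.$$
These are the elements $(1,v)$ with $v\notin\{0,T(a-b)\}$.

4. By (2), the steps inside $C$ are
$$\bigl(0,\ \gamma^i(1-\gamma^{-1})e\bigr)=\bigl(0,\ \gamma^i\,T^2a\bigr),\qquad 1\le i\le m-2.$$
These are the elements $(0,v)$ with $v\notin\{0,T^2a\}$.

So far every non-identity element has occurred exactly once, except for $(1,T(a-b))$, $(0,T^2a)$ and $(-1,0)$. These are the three remaining steps:

| Position | From | To | Step |
|---|---|---|---|
| into $A$ | $(0,z)$ | $(1,0)$ | $(1,-z)=(1,T(a-b))$ |
| from $A$ to $B_0$ | $(2,0)$ | $(2,a)$ | $(0,T^2a)$ |
| from $B_{m-2}$ to $C$ | $(1,b)$ | $(0,z+e)=(0,b)$ | $(-1,0)$ |

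The list is therefore a directed terrace, and Theorem 2 is proved. ∎

**Example.** For order $21$, take $N=3$, $V=\mathbb F_7$, $T=2I$ and $\gamma=\omega=5$. Then $a=2$, $b=1$, $e=3$ and $z=5$. Writing $x_v$ for $(x,v)$, the terrace is
$$0_5\mid 1_0\ 2_0\mid 2_2\ 1_5\ 2_3\ 1_4\ 2_1\ 1_6\ 2_5\ 1_2\ 2_4\ 1_3\ 2_6\ 1_1\mid 0_1\ 0_6\ 0_3\ 0_2\ 0_4\ 0_0 .$$
Its steps, with the three from the table in bold, are
$$\mathbf{1_2}\ 1_0\ \mathbf{0_1}\ 2_5\ 1_3\ 2_4\ 1_1\ 2_6\ 1_5\ 2_2\ 1_4\ 2_3\ 1_6\ 2_1\ \mathbf{2_0}\ 0_5\ 0_4\ 0_6\ 0_2\ 0_3 .$$

## 3. Proof of Theorem 1

We first recall Gordon's correspondence [7]. In the square $(g_ih_j)$, an ordered pair $(u,v)$ occurs in columns $j,j+1$ if and only if $u^{-1}v=h_j^{-1}h_{j+1}$, and it then occurs there in exactly one row. So the square is row-complete if and only if $(h_j)$ is a directed terrace. Similarly, $(u,v)$ occurs in rows $i,i+1$ if and only if $uv^{-1}=g_ig_{i+1}^{-1}$. So the transpose is row-complete if and only if $(g_i^{-1})$ is a directed terrace. Taking $g_i=h_i^{-1}$, we see that (i) holds if and only if some group of order $n$ is sequenceable.

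The trivial group is sequenceable. For even $n$, the zigzag $0,1,-1,2,-2,\dots,n/2$ is a directed terrace of $\mathbb Z_n$, since its steps $1,-2,3,-4,\dots,n-1$ are distinct modulo $n$. In these cases (i), (ii) and (iii) all hold. From now on, let $n>1$ be odd.

**(iii) ⇒ (i).** If $p^3\mid n$, let $V=\mathbb F_p^2$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, which has order $p$. Otherwise, with $p^k$ and $q$ as in (iii), let $V=\mathbb F_{p^k}$ and let $T$ be multiplication by an element of order $q$. In both cases $T\ne I$, and the order of $T$ divides $N=n/|V|$. Theorem 2 gives a sequenceable group of order $n$.

**(i) ⇒ (ii).** Suppose that $h_1,\dots,h_n$ is a directed terrace of an abelian group, written additively. Then $h_n-h_1$ is the sum of all the nonzero elements. Since $n$ is odd, these cancel in pairs $\{g,-g\}$. Hence $h_n=h_1$, a contradiction. So a sequenceable group of order $n$ is non-abelian.

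**(ii) ⇒ (iii).** This is Dickson's classical criterion [4]; see also [14]. For completeness, we derive it from Burnside's normal complement theorem [17, Theorem 5.13]: *if a Sylow subgroup $P$ of a finite group $H$ satisfies $N_H(P)=C_H(P)$, then $H$ has a normal subgroup $K$ with $H/K\cong P$.*

Suppose that (iii) fails. Let $H$ have order $n$, and let $P$ be a Sylow $p$-subgroup for a prime $p\mid n$. Then $P$ is $\mathbb Z_p$, $\mathbb Z_{p^2}$ or $\mathbb Z_p^2$, and $|\mathrm{Aut}\,P|$ is $p-1$, $p(p-1)$ or $p(p-1)(p^2-1)$, respectively. Every prime divisor $q\ne p$ of $|\mathrm{Aut}\,P|$ therefore divides $|P|-1$, and so does not divide $n$.

The group $N_H(P)/C_H(P)$ embeds in $\mathrm{Aut}\,P$ and has order dividing $n/|P|$, so it is trivial. By Burnside's theorem, $H$ has an abelian quotient of order $|P|$. Hence $p$ does not divide the order of the commutator subgroup $H'$. This holds for every $p\mid n$, so $H$ is abelian and (ii) fails. ∎

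The implication (i) ⇒ (ii) used only row-completeness, so group-based row-complete Latin squares have the same spectrum. Since every even $n\ge6$ is the order of a non-abelian dihedral group, this spectrum consists of $1$, $2$, $4$ and the orders of non-abelian groups.
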